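\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\Sn}{\mathrm{S}}
\newcommand{\Dn}{\mathrm{D}}
\newcommand{\En}{\mathcal{E}}

\begin{document}
\title{Optimal Hovering in Mobile Relaying Systems\\ with Arbitrary Initial and Final Locations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A mobile relay can collect data near a source and deliver it near a destination. We study the trajectories that maximize its throughput under speed, average power and information-causality constraints, in the continuous-time form of the model of Zeng, Zhang and Lim. For free initial and final locations, those authors state that an optimal relay flies at maximum speed and hovers only above the source or the destination. We show that this statement is false in general, and we prove a corrected theorem for arbitrary initial and final locations. Every optimal trajectory has speed either zero or maximal almost everywhere, and it hovers only above the source, above the destination, and at no more than two points between them. The bound is sharp: four hovering locations are necessary on an open set of parameters. We also determine exactly which intermediate points can be hovering locations. When the altitude is at most $1/\sqrt3$ times the source-destination distance, there are at most two hovering locations in total. In that regime, with free initial and final locations, a hover-fly-hover trajectory is optimal, and for equal power limits we find the exact power up to which the earlier design is optimal.
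\end{abstract}

\section{Introduction}
A relay carried by an unmanned aerial vehicle (UAV) can shorten both hops of a link by storing data and moving between the two ground nodes. Its trajectory and the transmit powers then have to be designed together. The problem is non-convex, and the order in which places are visited matters, because data cannot be forwarded before it has arrived.

This problem was formulated by Zeng, Zhang and Lim \cite{ZZL}. For a fixed trajectory, they showed that staircase water filling (WF) is optimal. For prescribed initial and final locations, they gave an iterative algorithm without an optimality guarantee, and they observed a binary speed in a numerical example with fixed powers. For free initial and final locations, they stated a jointly optimal solution \cite[Th.~3]{ZZL}: the relay moves towards the destination at maximum speed and stops only directly above one of the two nodes. Their proof shifts part of the trajectory towards the weaker link. This step is not available when the two links are equally strong, and the conclusion can then fail.

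In this paper, we correct that theorem and remove its assumption of free initial and final locations. Let $H$ be the altitude and $D$ the source-destination distance. Our contributions are the following.
\begin{itemize}
\item For all parameters and all initial and final locations, every optimal trajectory has binary speed and at most four hovering locations. They lie above the source-destination segment, and at most two are interior to it. If $H\le D/\sqrt3$, there are at most two in total (Theorem~\ref{th:main}).
\item For free initial and final locations and $H\le D/\sqrt3$, a three-parameter hover-fly-hover family contains an optimal trajectory (Theorem~\ref{th:hfh}). We give a test for the optimality of the design of \cite{ZZL}, which is exact when that design hovers above both nodes (Theorem~\ref{th:test}).
\item Both the number four and our bound on the position of interior hovering locations are best possible (Theorem~\ref{th:sharp}). In particular, \cite[Th.~3]{ZZL} has counterexamples for every $H$ and $D$. They persist in the slotted model of \cite{ZZL} for all sufficiently short slots.
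\end{itemize}

Related structural results are known for systems without information causality. Xu, Zeng and Zhang \cite{XZZ} found hovering locations between the two receivers of a power transfer system. Wu, Xu and Zhang \cite{WXZ} obtained a hover-fly-hover solution for the two-user broadcast channel. Hu \emph{et al.} \cite{HYXS} and Li and Xu \cite{LX} proved the optimality of successive hover-and-fly trajectories on a line, by treating slow flight as fast flight plus hovering. This idea has also been used in the plane \cite{WWYHS}, and optimal control was applied to weighted sum-rate problems in \cite{GKEG}. For a relay with prescribed initial and final locations, time cannot be moved freely along the trajectory, since the buffer may run empty and the water levels may change. Our main additional tool is an exchange argument that orders the water levels at different hovering locations (Lemma~\ref{lem:order}). Hovering between the nodes has been observed numerically for instantaneous amplify-and-forward relaying \cite{LMZ}.

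Section~\ref{sec:model} states the problem, and Section~\ref{sec:power} treats a fixed trajectory. Section~\ref{sec:main} proves the main theorem. Section~\ref{sec:free} considers free initial and final locations and proves sharpness. Section~\ref{sec:num} gives examples, and Section~\ref{sec:end} concludes.

\section{System Model and Problem Formulation}\label{sec:model}
The source $\Sn$ and the destination $\Dn$ have horizontal positions $q_\Sn=(0,0)$ and $q_\Dn=(D,0)$. The relay flies at altitude $H$, with horizontal position $q(t)\in\mathbb R^2$ for $0\le t\le T$ and maximum speed $V$. The squared link distances are
\[
a(q)=H^2+|q-q_\Sn|^2,\qquad b(q)=H^2+|q-q_\Dn|^2 .
\]
As in \cite{ZZL}, the two links use separate bands of equal width, follow the free-space model with reference signal-to-noise ratio $\gamma_0$, and are connected by an unlimited buffer.

Let $r(t),s(t)\ge0$ be the rates of the source and the relay in nats/s/Hz, and write
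\[
u=e^r-1,\qquad w=e^s-1 .
\]
The transmit powers are $au/\gamma_0$ and $bw/\gamma_0$. Average power limits $\bar P_s,\bar P_r$ give the budgets $E_s=\gamma_0T\bar P_s$ and $E_r=\gamma_0T\bar P_r$. All parameters are positive, and integrals without limits are over $[0,T]$. For locations $q_I,q_F$ with $|q_F-q_I|\le VT$, the problem is
\begin{align}
\mathrm{(P1):}\quad \max_{q,r,s}\quad&\int s\,dt\notag\\
\text{s.t.}\quad& Q(t)\triangleq\int_0^t(r-s)\,d\tau\ge0\ \ \forall t,\qquad Q(T)=0,\label{eq:causal}\\
&\En_s(q,r)\triangleq\int a(q)u\,dt\le E_s,\qquad \En_r(q,s)\triangleq\int b(q)w\,dt\le E_r,\label{eq:budget}\\
&q\text{ is $V$-Lipschitz},\label{eq:speed}\\
&q(0)=q_I,\qquad q(T)=q_F.\label{eq:ends}
\end{align}
The condition $Q(T)=0$ costs nothing, since data that is never forwarded need not be sent. A pair $(r,s)$ satisfying \eqref{eq:causal} is called \emph{causal}. The problem without \eqref{eq:ends} is denoted by (P1$'$). A point $z$ is a \emph{hovering location} if $\{t:q(t)=z\}$ has positive measure.

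We identify the segment between the nodes with $[0,D]$ and put $\bar x=D-x$. On this segment,
\begin{equation}\label{eq:id}
a\bar x+bx=D(H^2+x\bar x),\qquad ab=(H^2-x\bar x)^2+H^2D^2 .
\end{equation}

Three elementary facts will be used. First, an optimal solution exhausts at least one budget, since otherwise a small constant could be added to both rates. Second, projection onto the segment increases neither the speed nor $a$ nor $b$, and it strictly decreases $a$ and $b$ at points outside the segment. Third, the problem is symmetric under reversing time and interchanging the roles of $\Sn$ and $\Dn$.

\begin{lemma}\label{lem:exist}
Both (P1) and (P1$'$) have optimal solutions. Every optimal trajectory is part of an optimal solution with bounded rates.
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{A:exist}.\end{IEEEproof}

In \cite{ZZL}, the model is discretized into $N$ slots of length $\delta=T/N$. Consecutive positions in the list $q_I,q[1],\dots,q[N],q_F$ are at most $V\delta$ apart, and data received in one slot can be forwarded from the next slot on. The two formulations are related as follows.

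\begin{proposition}\label{prop:slot}
Let $R^*$ be the optimal value of (P1) or (P1$'$). Sampling an optimal trajectory gives a slotted solution with throughput at least $R^*-O(1/N)$, and the optimal slotted throughput tends to $R^*$. If a sequence of slotted solutions with $N\to\infty$ has throughput tending to $R^*$, then every uniform limit of its trajectories is optimal in continuous time.
\end{proposition}
\begin{IEEEproof}See Appendix~\ref{A:slot}.\end{IEEEproof}

\section{Power Optimization with Fixed Trajectory}\label{sec:power}
The two lemmas of this section are continuous-time forms of results in \cite{ZZL}. Staircase WF appeared earlier in energy harvesting communication \cite{HZ}.

Fix energy prices $\mu,\nu>0$. For a real \emph{weight} $\lambda$, define
\begin{equation}\label{eq:Phi}
\Phi(q,\lambda)=\max_{r,s\ge0}\big\{\lambda r+(1-\lambda)s-\mu a(q)(e^r-1)-\nu b(q)(e^s-1)\big\}.
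\end{equation}
The maximizers are the WF rates with water levels $A=\lambda/\mu$ and $B=(1-\lambda)/\nu$:
\begin{equation}\label{eq:wf}
r(q,\lambda)=\ln\max\{1,A/a(q)\},\qquad s(q,\lambda)=\ln\max\{1,B/b(q)\}.
\end{equation}
The function $\Phi$ is continuously differentiable, and it is positive exactly when one of these rates is positive. Its derivative in $\lambda$ is the net inflow to the buffer,
\[
d(q,\lambda)\triangleq r(q,\lambda)-s(q,\lambda).
\]
On the segment, $d(x,\lambda)$ is non-increasing in $x$ and non-decreasing in $\lambda$.

For a non-increasing function $\lambda:[0,T]\to[0,1]$, let $\tau_\ell$ be the length of the interval $\{t:\lambda(t)>\ell\}$. Every causal pair satisfies $\int\lambda(r-s)\,dt=\int_0^1Q(\tau_\ell)\,d\ell\ge0$. Hence
\begin{equation}\label{eq:weak}
L(r,s)\triangleq\int s\,dt-\mu\En_s(q,r)-\nu\En_r(q,s)\le\int\Phi(q(t),\lambda(t))\,dt .
\end{equation}

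\begin{lemma}\label{lem:wf}
For every trajectory and all $\mu,\nu>0$, $L$ has a unique maximizer among causal pairs. It is given by \eqref{eq:wf} for a non-increasing $\lambda:[0,T]\to[0,1]$, and it satisfies $Q(\tau_\ell)=0$ for every $\ell\in(0,1)$.
\end{lemma}
\begin{IEEEproof}
By Helly's selection theorem, some non-increasing $\lambda:[0,T]\to[0,1]$ minimizes the right side of \eqref{eq:weak}. Since $d\le0$ for $\lambda\le0$ and $d\ge0$ for $\lambda\ge1$, it is also a minimizer among all bounded non-increasing functions. Define the rates by \eqref{eq:wf}.

The variation $\lambda+\epsilon\mathbf 1_{[0,t]}$, $\epsilon>0$, gives $Q(t)\ge0$. For a Lipschitz function $\chi$, the variation $\lambda+\epsilon\chi(\lambda)$ is non-increasing for small $\epsilon$ of either sign, so $\int\chi(\lambda)(r-s)\,dt=0$. Taking $\chi=1$ gives $Q(T)=0$. Letting $\chi$ increase to $\mathbf 1_{(\ell,\infty)}$ gives $Q(\tau_\ell)=0$. The pair is therefore causal and attains equality in \eqref{eq:weak}. Uniqueness follows from the strict concavity of $L$.
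\end{IEEEproof}

Let $R_s(q)$ and $R_r(q)$ be the largest amounts of data that the two links can carry within their budgets when causality is ignored. They are attained by classic WF, with constant water levels.

\begin{lemma}\label{lem:sort}
The best throughput with trajectory $q$ is at most $\min\{R_s(q),R_r(q)\}$, with equality if $q$ lies on the segment and is non-decreasing. Projecting an optimal trajectory of (P1$'$) onto the segment and rearranging it in non-decreasing order gives another optimal trajectory.
\end{lemma}
\begin{IEEEproof}
The bound is clear. For a non-decreasing trajectory, lower the water level of the stronger link until the two totals agree. Then $r-s$ is non-increasing, so $Q$ is concave and vanishes at both ends. Thus $Q\ge0$.

Projection does not decrease $R_s$ or $R_r$, and rearrangement does not change them. Rearrangement also preserves \eqref{eq:speed}, because the relay spends time at least $(x''-x')/V$ in every interval $(x',x'')$ of its range.
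\end{IEEEproof}

\section{Optimal Trajectory with Arbitrary Initial/Final Relay Location}\label{sec:main}
\begin{theorem}\label{th:main}
Every optimal trajectory of (P1) or (P1$'$) has the following properties.
\begin{enumerate}
\item[(a)] At almost every time, the relay either flies at speed $V$ or is at rest at a hovering location.
\item[(b)] All hovering locations lie on $[0,D]$, and at most two lie in $(0,D)$. Each interior hovering location $x$ satisfies
\begin{equation}\label{eq:region}
x(D-x)<H\sqrt{D^2+5H^2}-2H^2 ,
\end{equation}
and in particular $\min\{x,D-x\}<H$.
\item[(c)] If $H\le D/\sqrt3$, there are at most two hovering locations in total.
\item[(d)] The time spent at each hovering location can be gathered into one interval without loss of throughput. The resulting trajectory consists of at most four stays and at most five flights at speed $V$.
\end{enumerate}
\end{theorem}

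We first derive necessary conditions for flying below the maximum speed, and then count the locations at which they can hold together.

\subsection{Conditions for Hovering}
Fix an optimal solution with bounded rates, and let $G=\{t:|\dot q(t)|<V\}$.

\begin{lemma}\label{lem:first}
There are $\mu,\nu\ge0$, not both zero, with the following properties. The price of a budget that is not exhausted is zero. With
\begin{align*}
f(t)&=\mu u\,(q-q_\Sn)+\nu w\,(q-q_\Dn),\\
\Psi(t)&=\mu a\,(re^r-u)+\nu b\,(se^s-w),\qquad h=\operatorname*{ess\,sup}\Psi ,
\end{align*}
we have $h>0$, and
\begin{enumerate}
\item[(i)] $(r,s)$ maximizes $L$ among bounded causal pairs;
\item[(ii)] $q$ minimizes $\mu\En_s(\cdot,r)+\nu\En_r(\cdot,s)$ subject to the mobility constraints;
\item[(iii)] $f=0$ and $\Psi=h$ almost everywhere (a.e.) on $G$;
\item[(iv)] for (P1$'$), also $\int_0^tf\,d\tau=\int_t^Tf\,d\tau=0$ for a.e.\ $t\in G$.
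\end{enumerate}
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{A:first}.\end{IEEEproof}

Suppose that $\mu=0$. Then (iii) gives $w>0$ and $q=q_\Dn$ a.e.\ on $G$. By (i), $s=\ln\max\{1,1/(\nu b)\}$, so $w>0$ whenever $q$ is near $q_\Dn$. An excursion that leaves $q_\Dn$ and returns to it would then violate (ii). Thus the relay hovers only above $\Dn$, during at most one interval, and Theorem~\ref{th:main} holds. The case $\nu=0$ is symmetric.

Assume from now on that $\mu,\nu>0$. By (i), the rates are those of Lemma~\ref{lem:wf}. Substituting \eqref{eq:wf} gives
\begin{equation}\label{eq:level}
\Phi(q(t),\lambda(t))=\Psi(t)\le h\quad\text{a.e.}
\end{equation}

We call $(x,\lambda)\in[0,D]\times[0,1]$ a \emph{stationary state} if $\Phi(x,\lambda)>0$ and
\[
\Phi_x(x,\lambda)=2(\nu w\bar x-\mu ux)=0 .
\]
At $x=0$ this requires $w=0$, that is, $B\le H^2+D^2$. At $x=D$ it requires $A\le H^2+D^2$. At an interior point it requires $u,w>0$.

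For $0<x<D$, $A>a$ and $B>b$, define
\begin{equation}\label{eq:K}
K=K_s+K_r,\qquad K_s=\frac1x-\frac{2x}{a}-\frac{2x}{A-a},\qquad K_r=\frac1{\bar x}-\frac{2\bar x}{b}-\frac{2\bar x}{B-b}.
\end{equation}
At an interior stationary state, differentiation gives $\Phi_{xx}=-2\mu uxK$. A stationary state is called \emph{stable} if $x\in\{0,D\}$ or $K\ge0$.

The interior stationary states lie on one curve. Indeed, they satisfy $\mu u=k\bar x$ and $\nu w=kx$ for some $k>0$, together with $\lambda=\mu a(1+u)$ and $1-\lambda=\nu b(1+w)$. Adding the last two equations gives $k(a\bar x+bx)=1-\mu a-\nu b$. The interior stationary states are therefore exactly the pairs $(x,\Lambda(x))$, where $x$ belongs to the interval $J=\{x\in(0,D):\mu a+\nu b<1\}$ and
\begin{equation}\label{eq:Lambda}
\Lambda(x)=\frac{a\bar x+ab(\mu x-\nu\bar x)}{D(H^2+x\bar x)} .
\end{equation}
Differentiating $\Phi_x(x,\Lambda(x))=0$ gives $(2x/a+2\bar x/b)\Lambda'=\Phi_{xx}$. Such a state is thus stable if and only if $\Lambda'(x)\le0$.

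\begin{lemma}\label{lem:stable}
There are finitely many hovering locations. They lie on the segment, and the relay is at one of them for a.e.\ $t\in G$. At each hovering location $x$, the weight is a.e.\ equal to a constant $\lambda_x$, and $(x,\lambda_x)$ is a stable state with $\Phi(x,\lambda_x)=h$. The time spent at each hovering location can be gathered into one interval without changing the energies or the throughput.
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{A:stable}.\end{IEEEproof}

\subsection{Number of Hovering Locations}
The weight is non-increasing in time. The next lemma shows that, across hovering locations, it is non-decreasing in position. It takes the place of the rearrangement in Lemma~\ref{lem:sort}, which does not respect \eqref{eq:ends}.

\begin{lemma}\label{lem:order}
Suppose that the relay remains on the segment between its first and last visits to it. If $x_1<x_2$ are hovering locations, then $\lambda_{x_1}\le\lambda_{x_2}$.
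\end{lemma}
\begin{IEEEproof}See Appendix~\ref{A:order}.\end{IEEEproof}

The remaining two lemmas do not involve the trajectory.

\begin{lemma}\label{lem:K}
Let $H\le D/\sqrt3$, $0<x<D$, $A>a$ and $B>b$. Then $K<0$ if $x\le D/2$ and $B\le H^2+D^2$, and also if $x\ge D/2$ and $A\le H^2+D^2$.
\end{lemma}
\begin{IEEEproof}
By symmetry and scaling, consider the first case with $D=1$. Since $B-b\le1-\bar x^2=x(1+\bar x)$, we have $2\bar x/(B-b)\ge1/x-1/(1+\bar x)$. Also, $a\le7/12$ and $2\bar x/b\ge2\bar x/(\frac13+\bar x^2)\ge\frac32$. Therefore
\[
K<\frac1{\bar x}+\frac1{1+\bar x}-\frac32-\frac{24x}{7}
=\frac x{\bar x}+\frac{x}{2(1+\bar x)}-\frac{24x}{7}\le\Big(2+\frac13-\frac{24}7\Big)x<0 .
\]
\end{IEEEproof}

\begin{lemma}\label{lem:count}
Let $(x_i,\lambda_i)$, $i=1,\dots,n$, be stable states with $x_1<\dots<x_n$ and $\lambda_1\le\dots\le\lambda_n$. At most two of the $x_i$ lie in $(0,D)$. If $H\le D/\sqrt3$, then $n\le2$.
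\end{lemma}
\begin{IEEEproof}See Appendix~\ref{A:count}.\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:main}]
The case of a zero price was settled above. Otherwise, Lemma~\ref{lem:stable} gives (a), the gathering in (d), and the fact that all hovering locations lie on the segment.

At an interior hovering location, $K\ge0$ implies
\begin{equation}\label{eq:region2}
\frac1x+\frac1{\bar x}>\frac{2x}a+\frac{2\bar x}b .
\end{equation}
By \eqref{eq:id}, this is equivalent to $(x\bar x)^2+4H^2x\bar x<H^4+H^2D^2$, which is \eqref{eq:region}. Since $1/x-2x/a=(H^2-x^2)/(xa)$, and likewise for $\bar x$, it forces $\min\{x,\bar x\}<H$.

For the counts, project the part of the trajectory between its first and last visits to the segment onto the segment. The new trajectory is optimal and retains every hovering location. Apply Lemma~\ref{lem:first} to it afresh. If a price is zero, it has at most one hovering location. Otherwise, Lemmas~\ref{lem:stable} and~\ref{lem:order} show that its hovering states satisfy the hypothesis of Lemma~\ref{lem:count}.
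\end{IEEEproof}

\section{Optimal Solution with Free Initial/Final Relay Location}\label{sec:free}
Let $[\,\cdot\,]_{x'}^{x''}$ denote projection onto $[x',x'']$. Theorem~\ref{th:main} reduces (P1$'$) to a problem with finitely many parameters.

\begin{theorem}\label{th:hfh}
Problem (P1$'$) has an optimal solution with constant water levels in which the relay moves along the segment towards $\Dn$ at speed $V$, apart from at most four stays. If $H\le D/\sqrt3$, this trajectory has the hover-fly-hover form
\begin{equation}\label{eq:hfh}
x(t)=\big[V(t-t_0)\big]_{x_L}^{x_R},\qquad 0\le x_L\le x_R\le D,\quad t_0\in\mathbb R .
\end{equation}
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{A:hfh}.\end{IEEEproof}

The trajectories allowed by \cite[Th.~3]{ZZL} correspond to the special case
\begin{equation}\label{eq:old}
x^\circ(t)=\big[V(t-t_0)\big]_0^D .
\end{equation}
In this family, $R_s$ is non-decreasing and $R_r$ is non-increasing in $t_0$. A \emph{balanced} member, one with $R_s=R_r$, is therefore best in the family. If there is no balanced member, then one link is the weaker even when the relay stays above its ground node throughout, and staying there is optimal.

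\begin{theorem}\label{th:test}
Let $H\le D/\sqrt3$, and let $x^\circ$ be a balanced trajectory of the form \eqref{eq:old}, with classic WF levels $A$ and $B$. If $\max\{A,B\}\le H^2+D^2$, then $x^\circ$ is optimal for (P1$'$). If $x^\circ$ hovers above both nodes and $\max\{A,B\}>H^2+D^2$, then no trajectory of the form \eqref{eq:old} is optimal.
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{A:test}.\end{IEEEproof}

\begin{corollary}\label{cor:power}
Let $H\le D/\sqrt3$, $VT>D$ and $\bar P_s=\bar P_r=\bar P$. A trajectory of the form \eqref{eq:old} is optimal for (P1$'$) if and only if it hovers equally long above the two nodes and
\[
\gamma_0\bar P\le\frac{D^2}2+\frac{D^3}{6VT}.
\]
\end{corollary}
\begin{IEEEproof}
The member that hovers for time $(T-D/V)/2$ above each node is balanced, and any change of $t_0$ strictly weakens one link. Both water levels of this member equal $H^2+D^2$ when each budget is
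\[
\frac{D^2}{2}\Big(T-\frac DV\Big)+\frac1V\int_0^D(D^2-x^2)\,dx=\frac{D^2T}2+\frac{D^3}{6V}.
\]
The levels increase with the budget, so Theorem~\ref{th:test} applies.
\end{IEEEproof}

Finally, neither bound in Theorem~\ref{th:main}(b) can be improved.

\begin{theorem}\label{th:sharp}
\leavevmode
\begin{enumerate}
\item[(a)] For all $H,D$ and every $x_0\in(0,D)$ satisfying \eqref{eq:region}, there are $V,T,E_s,E_r>0$ for which staying at $x_0$ is the only optimal trajectory of (P1$'$).
\item[(b)] There is a constant $H_0\approx1.129$ with the following property. If $H/D$ is sufficiently close to $H_0$, both $\gamma_0\bar P_s/D^2$ and $\gamma_0\bar P_r/D^2$ are sufficiently close to $0.6$, and $VT/D$ is sufficiently large, then every optimal trajectory of (P1$'$) has four hovering locations.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{A:sharp}.\end{IEEEproof}

Both conclusions also hold for (P1) if $q_I$ and $q_F$ are taken from an optimal trajectory of (P1$'$).

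The family \eqref{eq:old} is compact under uniform convergence. By Proposition~\ref{prop:slot}, whenever it contains no optimal trajectory, its slotted version loses a fixed positive amount of throughput for all large $N$. A sampled non-decreasing optimal trajectory then does strictly better. Hence these examples also refute \cite[Th.~3]{ZZL} in its original slotted form.

\section{Numerical Examples}\label{sec:num}
\subsection{Low Altitude}
Take $D=2000$\,m, $H=100$\,m, $V=50$\,m/s, $T=100$\,s and $\gamma_0=80$\,dB (for powers in watts), as in \cite{ZZL}. For any feasible initial and final locations, Theorem~\ref{th:main} allows at most two hovering locations, each within $96$\,m of a node horizontally. For free initial and final locations, Corollary~\ref{cor:power} shows that the design of \cite{ZZL} is optimal exactly when $\bar P\le68/3$\,mW, about $13.6$\,dBm. It is thus optimal at the default power of $10$\,dBm used there, and strictly suboptimal at $15$\,dBm.

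\subsection{High Altitude}
Take $H=D$ and $\gamma_0\bar P_s=\gamma_0\bar P_r=D^2$, and scale lengths so that $D=1$. Put $\lambda=1/2$ and $A=B=9/4$. Both rates in \eqref{eq:wf} are then positive on the whole segment. By \eqref{eq:dz} in Appendix~\ref{A:sharp}, the derivative of $\Phi$ with respect to $z=1-x\bar x\in[3/4,1]$ has the sign of $z^2-9z/4+1$, which is negative. Thus the midpoint is the only maximizer of $\Phi$ in the plane.

Staying at the midpoint exhausts both budgets and gives equality in \eqref{eq:weak}. Static relaying is therefore the unique optimal trajectory of (P1$'$), for every $V$ and $T$. Its rate is $\log_21.8\approx0.848$\,bps/Hz. As $VT/D\to\infty$, the best rate in the family \eqref{eq:old} tends to $\frac12\log_23.125\approx0.822$\,bps/Hz.

\section{Conclusions and Future Work}\label{sec:end}
For arbitrary initial and final locations, a throughput-optimal mobile relay either flies at maximum speed or hovers at one of at most four points above the source-destination segment. This number and the region containing the interior points are both sharp. Two questions remain open.
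\begin{itemize}
\item \emph{Flight paths:} For prescribed initial and final locations, Theorem~\ref{th:main} determines the speed and restricts the hovering locations. It does not give the paths of the maximum-speed flights in closed form.
\item \emph{Critical altitude:} We do not claim that $1/\sqrt3$ is the largest ratio $H/D$ up to which two hovering locations suffice. Our results place that ratio between $1/\sqrt3$ and $H_0$.
\end{itemize}

\appendices
\section{Proof of Lemma~\ref{lem:exist}}\label{A:exist}
Take a maximizing sequence, projected onto the segment in the case of (P1$'$). The rates are bounded in $L^2$, because $r^2/2\le e^r-1$. Along a subsequence, the trajectories $q_j$ converge uniformly to some $q$ and the rates converge weakly. Causality and throughput pass to the limit. So do the budget constraints, since $a(q_j)/a(q)$ and $b(q_j)/b(q)$ tend to $1$ uniformly and the energies are convex and lower semicontinuous in the rates. This proves existence.

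Now let $(q,r,s)$ be optimal. For fixed $q$ the problem is convex, and zero rates satisfy \eqref{eq:budget} strictly. By the Lagrange multiplier theorem under Slater's condition \cite[Sec.~8.3]{Lue}, $(r,s)$ maximizes $\int s\,dt-\mu_0\En_s-\nu_0\En_r$ over causal pairs for some $\mu_0,\nu_0\ge0$. These are not both zero, and by symmetry we may assume $\nu_0>0$. Then $s\le M\triangleq\ln\max\{1,1/(\nu_0H^2)\}$ a.e. Otherwise, truncating $s$ at $M$ and stopping the source once it has sent the new total would increase this objective.

It remains to bound $r$, for which we use the Skorokhod reflection. Let $\bar a=\max_ta(q(t))$, $M'=M+\ln(\bar a/H^2)$, $r_1=\min\{r,M'\}$, and
\[
Y(t)=\max_{0\le\tau\le t}\int_0^\tau(s-r_1)\,dt' .
\]
Then $Y$ is Lipschitz, $0\le\dot Y\le(s-r_1)^+$, and $Y(T)\le\int(r-r_1)\,dt$. The rate $r_2=r_1+\dot Y\le M'$ keeps the buffer non-negative and sends no more data than $r$, so $(r_2,s)$ is causal. Passing from $r$ to $r_1$ saves energy at least $H^2e^{M'}\int(r-r_1)\,dt$. Passing from $r_1$ to $r_2$ costs at most $\bar ae^MY(T)$, since $r_2\le s\le M$ wherever $\dot Y>0$. Hence $(q,r_2,s)$ is optimal.

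\section{Proof of Proposition~\ref{prop:slot}}\label{A:slot}
Take an optimal solution with bounded rates and put $q[n]=q(n\delta)$. For $n<N$, assign the average of $r$ over slot $n$ to the source in slot $n$, and the average of $s$ over slot $n$ to the relay in slot $n+1$. Slotted causality holds. By Jensen's inequality and $|\nabla\ln a|,|\nabla\ln b|\le1/H$, each energy grows by a factor of at most $e^{2V\delta/H}$. By convexity, multiplying all rates by $e^{-2V\delta/H}$ restores the budgets. The throughput is then at least $e^{-2V\delta/H}(R^*-\delta\|s\|_\infty)$.

Conversely, take any slotted solutions with $N\to\infty$ and discard the data that is never forwarded. Their piecewise constant rates are causal in continuous time. Linear interpolation of their positions gives trajectories with Lipschitz constant $V(1+O(1/N))$, within $O(1/N)$ of the slotted positions. By the compactness argument of Appendix~\ref{A:exist}, any uniform limit of these trajectories supports a feasible solution with the limiting throughput. Such limits exist along subsequences, after projection in the case of (P1$'$). The remaining claims follow.

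\section{Proof of Lemma~\ref{lem:first}}\label{A:first}
We vary the clock together with the other variables, as is standard in optimal control. Consider the convex set of tuples $(\hat q,\theta,\hat r,\hat s)$ such that $\theta\ge0$ is bounded, $\int\theta\,dt=T$, $(\hat r,\hat s)$ is bounded and causal, and $\hat q$ is Lipschitz with $|\dot{\hat q}|\le V\theta$. For (P1), we also impose \eqref{eq:ends}.

If $\theta$ is bounded away from zero, the clock $\int_0^t\theta$ turns such a tuple into a $V$-Lipschitz trajectory with causal rates $\hat r/\theta$ and $\hat s/\theta$. Its throughput is $\int\hat s\,dt$, and its source energy is $\int a(\hat q)\theta(e^{\hat r/\theta}-1)\,dt$. The derivative of this energy at $(q,1,r,s)$ in the direction of a tuple is
\[
\Delta_s=\int\big[2u(q-q_\Sn)\cdot(\hat q-q)+ae^r(\hat r-r)-a(re^r-u)(\theta-1)\big]\,dt .
\]
Define $\Delta_r$ likewise for the relay energy, and let $\Delta_0=\int(\hat s-s)\,dt$.

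By optimality, no tuple has $\Delta_0>0$ together with a negative derivative for every exhausted budget. The derivatives are affine in the tuple. Separation from the open negative orthant gives $(\mu,\nu,\kappa)\ge0$, not all zero and with zero price for an unexhausted budget, such that
\begin{equation}\label{eq:sep}
\mu\Delta_s+\nu\Delta_r\ge\kappa\Delta_0
\end{equation}
for all tuples. The optimal throughput is positive, so the tuple $(q,1,0,0)$ has $\Delta_s,\Delta_r<0$. Hence $\kappa>0$, and we normalize $\kappa=1$. The tuple $(q,1,r+1,s+1)$ shows that $\mu+\nu>0$. It follows that $h>0$.

Varying only the rates in \eqref{eq:sep} gives (i), by concavity. Varying only the trajectory gives $\int f\cdot(\hat q-q)\,dt\ge0$, and hence (ii), by convexity.

Let $G_\epsilon=\{t:|\dot q(t)|\le V-\epsilon\}$, and let $\xi$ be a bounded vector function supported on $G_\epsilon$ with $\int\xi\,dt=0$. Small multiples of $\int_0^t\xi$, of either sign, may be added to $q$. Integration by parts gives $\int\xi(t)\cdot\big(\int_0^tf\big)\,dt=0$. Thus $\int_0^tf$ is a.e.\ constant on $G_\epsilon$. The derivative of a Lipschitz function vanishes a.e.\ on each level set, so $f=0$ a.e.\ on $G_\epsilon$, and hence on $G$. For (P1$'$), the variations $\int_t^T\xi$ and $\int_0^t\xi$ are allowed without the condition $\int\xi\,dt=0$, and they give (iv).

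Finally, varying only $\theta$ gives $\int\Psi(\theta-1)\,dt\le0$. Suppose that $\Psi\le h-\epsilon$ on a subset of $G_\epsilon$ of positive measure. We could then lower $\theta$ slightly there and raise it on $\{\Psi>h-\epsilon/2\}$, contradicting this inequality. This completes (iii).

\section{Proof of Lemma~\ref{lem:stable}}\label{A:stable}
\emph{Finiteness.} By Lemma~\ref{lem:first}(iii), for a.e.\ $t\in G$ the relay is on the segment, in a stationary state with $\Phi=h$. For $x\in J$,
\[
\frac{d}{dx}\Phi(x,\Lambda(x))=d(x,\Lambda(x))\,\Lambda'(x).
\]
The first factor has the sign of $\nu\bar x-\mu x$. The second is a nonzero rational function. So this derivative has finitely many zeros, and $\Phi(x,\Lambda(x))=h$ has finitely many solutions. Consequently, apart from a null set, $q$ takes finitely many values on $G$.

Conversely, $\dot q=0$ a.e.\ on each level set of $q$, so almost all the time spent at a hovering location belongs to $G$. At an interior location the weight is $\Lambda(x)$. At $x=0$ the relay is silent, and the source part of \eqref{eq:Phi} is strictly increasing in $\lambda$ where it is positive. Thus $\Phi=h$ determines the weight. The point $x=D$ is symmetric.

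\emph{Gathering.} Both rates are a.e.\ constant on the closed set $Z=\{t:q(t)=x\}$. Delete $Z$ from the time axis, keeping the excursions from $x$ in their order. Insert one stay of length $|Z|$ with these rates, at the first visit to $x$ if $r\ge s$ on $Z$, and at the last visit otherwise. This either advances a net inflow or postpones a net outflow, so causality is preserved. The mobility constraints, energies and throughput are unaffected. Repeat this for each hovering location.

\emph{Stability.} Suppose that $K<0$ at an interior hovering location $x$. After gathering, the relay stays at $x$ during an interval, with constant $r,s>0$. Let $\omega\ge0$ be a nonzero smooth function supported inside this interval, and put $\zeta=-\dot\omega$. Replace the position and the rates by
\[
x+\epsilon\zeta+\epsilon^2c\,\zeta^2,\qquad r-\epsilon\frac{2x}{a}\zeta,\qquad s+\epsilon\frac{2\bar x}{b}\zeta,\qquad\text{where } c=\frac{K_r-K_s}{4}.
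\]
For small $\epsilon>0$, the speed constraint holds and the rates remain positive. The throughput is unchanged, and the buffer increases by $\epsilon(2x/a+2\bar x/b)\omega$. Since $\int\zeta\,dt=0$, Taylor expansion gives the energy changes
\[
\epsilon^2xu\,(K_s+2c)\int\zeta^2dt+O(\epsilon^3),\qquad
\epsilon^2\bar xw\,(K_r-2c)\int\zeta^2dt+O(\epsilon^3).
\]
Both are negative, because $K_s+2c=K_r-2c=K/2$. We obtain an optimal solution that exhausts neither budget, which is impossible.

\section{Proof of Lemma~\ref{lem:order}}\label{A:order}
Write $\lambda_i=\lambda_{x_i}$, and suppose that $\lambda_1>\lambda_2$. Since $\lambda(t)$ is non-increasing, there are times $t_1,t_2$ with $q(t_i)=x_i$ such that $t_1<\tau_\ell<t_2$ for all $\ell\in(\lambda_2,\lambda_1)$. During $[t_1,t_2]$ the relay is on the segment, at position $x(t)$. Recall that $Q(\tau_\ell)=0$.

\emph{Case 1: $d(x_1,\lambda_1)\le0$.} Since $\Phi(x_1,\lambda_1)=h>0$, we have $s(x_1,\lambda_1)>0$. Hence $d(x,\lambda)<0$ for $x\ge x_1$ and $\lambda<\lambda_1$. Fix $\ell\in(\lambda_2,\lambda_1)$. As $\Phi_\lambda=d$, we get $\Phi(x_1,\lambda)\ge\Phi(x_1,\ell)>h$ for all $\lambda\le\ell$. By \eqref{eq:level} and continuity, the relay cannot visit $x_1$ during $[\tau_\ell,t_2]$. Thus $x(t)>x_1$ on this interval, and $Q(t_2)<Q(\tau_\ell)=0$, a contradiction.

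\emph{Case 2: $d(x_2,\lambda_2)\ge0$.} Symmetrically, $x(t)<x_2$ and $d>0$ on $(t_1,\tau_\ell)$. Then $Q(\tau_\ell)>0$, a contradiction.

\emph{Case 3: $d(x_1,\lambda_1)>0>d(x_2,\lambda_2)$.} We first find $\ell\in(\lambda_2,\lambda_1)$ with
\begin{equation}\label{eq:ell}
d(x_1,\ell)>0>d(x_2,\ell).
\end{equation}
Each of these two inequalities holds on a nonempty open subset of $(\lambda_2,\lambda_1)$. By connectedness, it suffices to show that they cannot both fail. If they did, then at weight $\ell$ we would have
\[
r(x_1)\le s(x_1)\le s(x_2)\le r(x_2)\le r(x_1).
\]
All four rates would vanish, since $r$ is strictly decreasing in $x$ where positive. Then $s(x_1,\lambda_1)=0$, so stationarity gives $x_1=0$. But $r(0,\ell)=0$ means that the source is silent after $\tau_\ell$. The buffer is empty at $\tau_\ell$, so the relay is silent too. This contradicts the stay at $x_2$, and proves \eqref{eq:ell}.

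Put $\tau=\tau_\ell$ and $z=x(\tau)$. If $d(z,\ell)>0$, the buffer would be strictly increasing just before $\tau$. If $d(z,\ell)<0$, it would be strictly decreasing just after $\tau$. Both contradict $Q(\tau)=0$. Hence $d(z,\ell)=0$, and \eqref{eq:ell} gives $x_1<z<x_2$.

Let $t_1'\le\tau$ be the first visit to $z$ after $t_1$, and let $t_2'\ge\tau$ be the last visit to $z$ before $t_2$. On $(t_1,t_1')$ we have $x(t)<z$ and $\lambda(t)>\ell$, so $d\ge0$, with strict inequality near $t_1$. Thus $Q>0$ on $(t_1,t_1']$. Likewise, $Q>0$ on $[t_2',t_2)$. In particular, $t_1'<\tau<t_2'$.

The parts of the trajectory on $[t_1',\tau]$ and $[\tau,t_2']$ are loops based at $z$. Interchange them, together with their rates. The mobility constraints, energies and throughput are unaffected. Because $Q(\tau)=0$, the buffer is raised by $Q(t_1')$ along the loop that is advanced, and by $Q(t_2')$ along the loop that is postponed. The new solution is therefore optimal, and its buffer is strictly positive throughout $(t_1,t_2)$.

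In the original solution, the buffer both rises and falls in each of $(t_1,\tau)$ and $(\tau,t_2)$. So each transmitter is active on a set of positive measure in each of these two parts. Where they are active, the marginal energies per nat are $ae^r=\lambda/\mu$ and $be^s=(1-\lambda)/\nu$. We have $\lambda>\ell$ in the first part and $\lambda\le\ell$ in the second.

In the new solution, move a small amount of source data from times belonging to the first part to times belonging to the second, and a small amount of relay data the other way. Use only times at which the transmitter concerned is active, within a compact subinterval of $(t_1,t_2)$. The buffer is bounded away from zero on that subinterval, so causality is preserved. Both energies strictly decrease and the throughput is unchanged. This contradicts optimality.

\section{Proof of Lemma~\ref{lem:count}}\label{A:count}
\emph{Interior states.} Let $\xi_-<0$ and $\xi_+>D$ be the roots of $H^2+x\bar x$. The numerator in \eqref{eq:Lambda} has degree five and leading coefficient $\mu+\nu$. Partial fractions give
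\[
\Lambda'(x)=\Pi(x)+\frac{c_1}{(x-\xi_-)^2}+\frac{c_2}{(\xi_+-x)^2},
\]
where $\Pi$ is a strictly concave quadratic.

Suppose that $\{x\in J:\Lambda'(x)\le0\}$ has at least three components. By the mean value theorem, $\Lambda''$ takes the signs $+,-,+,-$ in this order, $\Lambda'''$ takes the signs $-,+,-$, and $\Lambda''''$ takes the signs $+,-$. The sign of $\Lambda''''$ is that of
\[
c_2-c_1\Big(\frac{\xi_+-x}{x-\xi_-}\Big)^5 .
\]
The ratio is positive and decreasing, so a change from $+$ to $-$ forces $c_1<0$ and then $c_2<0$. But in that case $\Lambda'''<0$ throughout $J$, a contradiction.

There are thus at most two components. On each of them $\Lambda$ is strictly decreasing, so each contains at most one $x_i$.

\emph{The case $H\le D/\sqrt3$.} Suppose that $n\ge3$. Some $x_i$ is an endpoint, and by symmetry we may assume $x_1=0$. Let $A_i,B_i$ be the water levels at weight $\lambda_i$. Then $B_i\le B_1\le H^2+D^2$ for all $i$. The point $x_2$ is interior, so Lemma~\ref{lem:K} gives first $x_2>D/2$ and then $A_2>H^2+D^2$. Since $A_3\ge A_2$, we also have $x_3<D$.

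Define on the real line
\[
F(x)=x\Big(\mu-\frac{\lambda_2}{a}\Big)+\bar x\Big(\frac{1-\lambda_2}{b}-\nu\Big)=\frac{(\mu+\nu)P(x)}{ab},
\]
where $P$ is a monic polynomial of degree five. Where both rates are positive, $F=\Phi_x(\cdot,\lambda_2)/2$. We have
\[
F(x_2)=0,\qquad F'(x_2)\le0,\qquad F(x_3)\ge0,\qquad F(D)<0,
\]
where the third relation follows from $\lambda_3\ge\lambda_2$.

We count the roots of $P$ with multiplicity. There is one in $(D,\infty)$. If $F(p)>0$ for some $p\in(x_2,D)$, there are at least two in $[x_2,p)$ and one in $(p,D)$. Otherwise, $x_3$ is a multiple root, in addition to the root $x_2$. In either case, four roots are at least $x_2$, and the fifth is real.

Choose $x'\in[0,x_2)$ with $b(x')=B_2$. Then $F(x')=x'(\mu-\lambda_2/a(x'))\le0$, so the fifth root is at least $x'\ge0$. Let $\rho_1,\dots,\rho_5$ be the roots, and put $\vartheta=\arctan(D/(2H))>\pi/6$. We obtain
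\begin{equation}\label{eq:angles}
\frac\pi2+\vartheta<4\vartheta<\sum_{j=1}^5\arctan\frac{\rho_j}H<\frac{5\pi}2 .
\end{equation}
On the other hand, $a$ vanishes at the complex point $x=\mathrm iH$. Evaluating $abF$ there gives
\[
(\mu+\nu)\,\mathrm i\prod_{j=1}^5(H+\mathrm i\rho_j)=-\lambda_2HD\,(2H+\mathrm iD).
\]
Comparing arguments shows that the sum in \eqref{eq:angles} equals $\pi/2+\vartheta$ modulo $2\pi$. This contradicts \eqref{eq:angles}.

\section{Proof of Theorem~\ref{th:hfh}}\label{A:hfh}
The first assertion follows from Lemma~\ref{lem:sort} and Theorem~\ref{th:main}. Now let $H\le D/\sqrt3$, and let $x(t)$ be optimal and non-decreasing, with $x_L=x(0)$ and $x_R=x(T)$. We must exclude a hovering location $x_0\in(x_L,x_R)$. If one exists, both prices in Lemma~\ref{lem:first} are positive.

Choose a constant $\lambda\in[0,1]$ with $\int d(x(t),\lambda)\,dt=0$. The rates \eqref{eq:wf} are causal, since $Q$ is concave, and they attain equality in \eqref{eq:weak}. The weight in Lemma~\ref{lem:wf} may thus be taken to be this constant. Put $\varphi=\Phi(\cdot,\lambda)$. Then $\varphi(x_0)=h$, and $\varphi\le h$ on $[x_L,x_R]$ by \eqref{eq:level}.

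The first component of $f$ is $-\varphi'(x(t))/2$. It vanishes during the stays, and otherwise $\dot x=V$. Lemma~\ref{lem:first}(iv) therefore gives $\varphi(x_L)=\varphi(x_0)=\varphi(x_R)=h$.

Where $\varphi>0$, its critical points are endpoints of the segment or roots of a polynomial of degree five. So $\varphi<h$ somewhere in each of $(x_L,x_0)$ and $(x_0,x_R)$. It follows that $\varphi$ has at least three positive local maxima on $[0,D]$. Each is a stable state with weight $\lambda$. For an endpoint maximum, this follows from $\varphi'(0)\ge0\ge\varphi'(D)$. This contradicts Lemma~\ref{lem:count}.

\section{Proof of Theorem~\ref{th:test}}\label{A:test}
Suppose first that $x^\circ$ is optimal and hovers above both nodes. Apply Lemma~\ref{lem:first} to it with its classic WF rates. Both prices are positive, since there are two hovering locations. Then $f=0$ gives $w=0$ above $\Sn$ and $u=0$ above $\Dn$, so $\max\{A,B\}\le H^2+D^2$. As $x^\circ$ is best in its family, this proves the second assertion.

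Now assume $\max\{A,B\}\le H^2+D^2$. Let
\begin{equation}\label{eq:g}
g(y)=\max_{r\ge0}\{r-y(e^r-1)\}=\begin{cases}y-1-\ln y,&0<y\le1,\\0,&y>1.\end{cases}
\end{equation}
For $\beta\in[0,1]$, put $\psi=\beta g(a/A)+(1-\beta)g(b/B)$. Every trajectory $x$ on the segment satisfies
\begin{equation}\label{eq:bound}
\min\{R_s(x),R_r(x)\}\le\frac{\beta E_s}A+\frac{(1-\beta)E_r}B+\int\psi(x(t))\,dt,
\end{equation}
and $x^\circ$ attains equality for every $\beta$. By Lemma~\ref{lem:sort}, it suffices to compare $x^\circ$ with a non-decreasing $x$.

If $x-x^\circ$ does not change sign, then one link is nowhere better than with $x^\circ$, and we are done. Otherwise, note that $x-x^\circ$ is non-negative while $x^\circ=0$, non-increasing while $x^\circ$ moves, and non-positive while $x^\circ=D$. Hence the two trajectories meet at some $x_c\in(0,D)$, with $x^\circ\le x\le x_c$ before the meeting and $x_c\le x\le x^\circ$ after it. It remains to choose $\beta$ so that $\psi$ is non-increasing on $[0,x_c]$ and non-decreasing on $[x_c,D]$. Then $\psi(x(t))\le\psi(x^\circ(t))$ for all $t$, and \eqref{eq:bound} finishes the proof.

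We have $\psi'/2=(1-\beta)f_r-\beta f_s$, where
\[
f_s=x\Big(\frac1a-\frac1A\Big)^+,\qquad f_r=\bar x\Big(\frac1b-\frac1B\Big)^+ .
\]
If $f_s(x_c)=0$, then $f_s=0$ on $[x_c,D]$, and $\beta=1$ works. If $f_r(x_c)=0$, then $\beta=0$ works. Otherwise, $x_c$ lies in the interval on which both functions are positive. On that interval, $(\ln(f_s/f_r))'=K<0$ by Lemma~\ref{lem:K}. To its left $f_r=0$, and to its right $f_s=0$. The value of $\beta$ for which $\psi'(x_c)=0$ therefore works.

\section{Proof of Theorem~\ref{th:sharp}}\label{A:sharp}
\subsection{A Prescribed Interior Location}
Evaluate $a$ and $b$ at $x_0$, and set $A=a(1+u_0)$ and $B=b(1+u_0)$. By \eqref{eq:region2}, $K>0$ for large $u_0$. Choose $\mu,\nu>0$ with $\mu x_0=\nu\bar x_0$ and $\mu A+\nu B=1$, and put $\lambda=\mu A$. Then $\Phi_x(x_0,\lambda)=0$ and $\Phi_{xx}(x_0,\lambda)<0$. Hence, for some $\epsilon>0$, the point $(x_0,0)$ is the only maximizer of $\Phi(\cdot,\lambda)$ in the strip $|x-x_0|\le\epsilon$.

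Take $T=1$, $V=\epsilon$, $E_s=au_0$ and $E_r=bu_0$. Staying at $x_0$ gives the throughput
\[
\ln(1+u_0)=\mu E_s+\nu E_r+\Phi(x_0,\lambda).
\]
If the first coordinate of a trajectory never equals $x_0$, then one link is strictly worse throughout, and Jensen's inequality gives a smaller throughput. Every other trajectory remains in the strip. By \eqref{eq:weak}, it has a smaller throughput unless it stays at $x_0$.

\subsection{Four Hovering Locations}
Scale length and time so that $D=T=1$. For $\lambda=1/2$ and $\mu=\nu=1/(2A)$, we have $\Phi=\phi/2$, where $\phi=g(a/A)+g(b/A)$ and $g$ is defined in \eqref{eq:g}. Put $z=H^2-x\bar x$. Then $a+b=2z+1$ and $ab=z^2+H^2$. Where both rates are positive,
\begin{equation}\label{eq:dz}
\phi=\frac{2z+1}A-2-\ln\frac{z^2+H^2}{A^2},\qquad \frac{d\phi}{dz}=\frac{2(z^2-Az+H^2)}{A(z^2+H^2)} .
\end{equation}

\emph{Step 1: four equal maxima.} Choose
\[
k=\frac65,\qquad z_0=\frac{k\ln k-k+1}{k-1-\ln k},\qquad H^2=H_0^2\triangleq kz_0,\qquad A=k+z_0 .
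\]
Here $1.06<z_0<1.07$, so $\alpha^2\triangleq A-H^2$ lies in $(0.986,0.988)$. The equation $z=z_0$ reads $x\bar x=z_0/5$. Its solutions are $x_*\in(0.30,0.32)$ and $1-x_*$.

The function $\phi$ is strictly decreasing on $[0,1-\alpha]$ and strictly increasing on $[\alpha,1]$. On $[1-\alpha,\alpha]$, \eqref{eq:dz} applies, and $d\phi/dz$ has the sign of $(z-z_0)(z-k)$. The only possible global maximizers are therefore $0$, $x_*$, $1-x_*$ and $1$. Since $z_0^2+H^2=z_0A$, we find
\[
\phi(x_*)-\phi(0)=\ln k-\frac{(k-1)(z_0+1)}{z_0+k}=0,
\]
by the choice of $z_0$. Thus all four points are maximizers. Put $C=\phi(0)/2+0.6/A$.

\emph{Step 2: all four maxima are needed.} Let $m$ be a probability measure with masses $m_0,m_1,m_2,m_3$ at these four points, in increasing order. With the rates \eqref{eq:wf}, consider the equations
\begin{equation}\label{eq:mom}
\int au\,dm=\int bw\,dm=0.6,\qquad \int(r-s)\,dm=0 .
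\end{equation}
Write $a_*=a(x_*)<b_*=b(x_*)$. The equations imply
\begin{align*}
(m_0-m_3)(A-H^2)+(m_1-m_2)(b_*-a_*)&=0,\\
(m_0-m_3)\ln(A/H^2)+(m_1-m_2)\ln(b_*/a_*)&=0 .
\end{align*}
The logarithmic mean lies between the geometric and arithmetic means, so
\[
\frac{A-H^2}{\ln(A/H^2)}\ge\sqrt{AH^2}>1.69>z_0+\frac12\ge\frac{b_*-a_*}{\ln(b_*/a_*)} .
\]
Hence $m_0=m_3$ and $m_1=m_2$. Since $2A-a_*-b_*=1.4$, the remaining conditions are $m_0+m_1=1/2$ and $\alpha^2m_0+1.4m_1=0.6$. Thus \eqref{eq:mom} has a unique solution $m^\circ$. It has $m_0=0.1/(1.4-\alpha^2)\in(0.24,0.25)$, so all four masses are positive. By \eqref{eq:Phi}, $\int r\,dm^\circ=\int s\,dm^\circ=C$.

\emph{Step 3: finite speed.} Take any sequence of instances in which the altitude tends to $H_0$, both budgets tend to $0.6$, and $V_j\to\infty$. Let $q_j$ be optimal. It suffices to show that, along a subsequence, $q_j$ eventually has four hovering locations.

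Visiting the four points in increasing order, and dividing the remaining time according to $m^\circ$, gives throughput at least $C-o(1)$ by Lemma~\ref{lem:sort}. Let $m^{(j)}$ be the distribution over time of the projection of $q_j$ onto $[0,1]$, and pass to a weak limit $m$. By \eqref{eq:weak}, for all constants $\lambda\in(0,1)$ and $\mu,\nu>0$,
\[
C\le0.6(\mu+\nu)+\int\Phi\,dm .
\]
At $\lambda=1/2$ and $\mu=\nu=1/(2A)$, the right side is at most $C$. So $m$ is supported on the four maximizers, and the three partial derivatives of the right side vanish there. These three conditions are exactly \eqref{eq:mom}. Hence $m=m^\circ$.

The non-decreasing rearrangement of the projection of $q_j$ is optimal. By Theorem~\ref{th:main}(a), it is in motion for a time of at most $1/V_j$. Thus $m^{(j)}$ is atomic apart from mass at most $1/V_j$. Since $m^{(j)}\to m^\circ$, it has at least four atoms for large $j$, and hence exactly four by Theorem~\ref{th:main}(b).

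The projection of $q_j$, with bounded optimal rates for $q_j$, is therefore an optimal solution with four hovering locations. Both of its prices in Lemma~\ref{lem:first} are positive, so it exhausts both budgets. The projection has thus saved no energy. It follows that $q_j$ coincides with its projection at almost every time at which a transmitter is active, which includes almost all hovering times. Hence $q_j$ itself has four hovering locations.

\begin{thebibliography}{10}
\bibitem{ZZL} Y.~Zeng, R.~Zhang, and T.~J. Lim, ``Throughput maximization for mobile relaying systems,'' arXiv:1604.02517, 2016. Theorem numbers refer to this version.
\bibitem{XZZ} J.~Xu, Y.~Zeng, and R.~Zhang, ``UAV-enabled wireless power transfer: Trajectory design and energy region characterization,'' arXiv:1706.07010, 2017.
\bibitem{WXZ} Q.~Wu, J.~Xu, and R.~Zhang, ``Capacity characterization of UAV-enabled two-user broadcast channel,'' arXiv:1801.00443, 2018.
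\bibitem{HYXS} Y.~Hu, X.~Yuan, J.~Xu, and A.~Schmeink, ``Optimal 1D trajectory design for UAV-enabled multiuser wireless power transfer,'' arXiv:1811.00471, 2018.
\bibitem{LX} P.~Li and J.~Xu, ``Fundamental rate limits of UAV-enabled multiple access channel with trajectory optimization,'' arXiv:1904.08305, 2019.
\bibitem{WWYHS} X.~Wang, P.~Wu, X.~Yuan, Y.~Hu, and A.~Schmeink, ``Efficient trajectory design and communication scheduling for dual-UAV jamming-aided secure communication networks,'' arXiv:2601.20314, 2026.
\bibitem{GKEG} R.~Gangula, P.~de~Kerret, O.~Esrafilian, and D.~Gesbert, ``Trajectory optimization for mobile access point,'' in \emph{Proc. Asilomar Conf. Signals, Systems, and Computers}, 2017.
\bibitem{LMZ} X.~Lin, W.~Mei, and R.~Zhang, ``A new store-then-amplify-and-forward protocol for UAV mobile relaying,'' arXiv:2001.01257, 2020.
\bibitem{HZ} C.~K. Ho and R.~Zhang, ``Optimal energy allocation for wireless communications with energy harvesting constraints,'' \emph{IEEE Trans. Signal Process.}, vol.~60, no.~9, pp.~4808--4818, 2012.
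\bibitem{Lue} D.~G. Luenberger, \emph{Optimization by Vector Space Methods}. New York: Wiley, 1969.
\end{thebibliography}
\end{document}
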